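\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}

\title{A short proof of adaptive posterior concentration in sup-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoffmann, Rousseau and Schmidt-Hieber
that, in Gaussian white noise, spike and slab posteriors concentrate at the
adaptive minimax sup-norm rate over H\"older balls. The proof rests on one
elementary inequality, which bounds the expected posterior mass of a set by a
ratio of two deterministic prior integrals. Keeping the slab in the denominator
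settles the coarse resolution levels, and keeping the spike settles the fine
ones. The same inequality gives the companion $L^2$ theorem for block priors.
With its constants adjusted, it also yields the best exponent in the polynomial
bound on the posterior mass outside the sup-norm ball.
\end{abstract}

\section{Introduction}

\subsection{Setting}

The frequentist theory of posterior distributions, as developed by Schwartz
\cite{Sch} and by Ghosal, Ghosh and van der Vaart \cite{GGV}, is best suited to
losses such as the Hellinger or the $L^2$ distance. Let $Y^n$ have law
$P^n_\theta$, let $\Pi$ be a prior and let $\ell$ be a loss. Adaptive
concentration over classes $\Theta_\beta$ with minimax rates $\epsilon_n(\beta)$
means that one prior, chosen without knowledge of $\beta$, satisfies
\begin{equation}\label{conc}
\sup_{\theta_0\in\Theta_\beta}E^n_{\theta_0}
\Pi\bigl(\ell(\theta,\theta_0)\ge M\epsilon_n(\beta)\mid Y^n\bigr)\to0
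\end{equation}
for each $\beta$ and a suitable constant $M$.

For the sup-norm, the first result of this kind is the main theorem of Hoffmann,
Rousseau and Schmidt-Hieber \cite[Theorem 3.1]{HRS}. It states that, in the
white noise model and for a spike and slab prior on wavelet coefficients, the
left-hand side of \eqref{conc} is at most $n^{-B}$ over H\"older balls, for some
$B>0$. Their proof first shows that the posterior selects coefficients much as
hard thresholding does. A separate argument gives the exact $L^2$ rate for a
block prior \cite[Theorem 3.2]{HRS}. We address two questions.
\begin{itemize}
\item[(I)] Can the sup-norm theorem be read directly from the prior, without
first establishing the thresholding behaviour of the posterior?
\item[(II)] Does such an argument also cover the $L^2$ theorem, and does it lose
anything in the exponent $B$?
\end{itemize}

\subsection{Main results}

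Our tool is stated in Section~\ref{sec:generic}. If $Y\sim\mathcal N(t,1/n)$,
then every prior $\mu$ on $\R$ and every Borel set $A$ satisfy
\[
E_t\,\mu(A\mid Y)\le
4\left(\frac{\int_Ae^{-n(x-t)^2/12}\,\mu(dx)}
{\int e^{-3n(x-t)^2}\,\mu(dx)}\right)^{2/3}.
\]
To prove this, one completes two squares and uses $p\le p^{2/3}$ for a
probability $p$. The right-hand side does not involve the data.

Section~\ref{sec:wn} answers question (I). Theorem~\ref{th:sup} is the sup-norm
theorem of \cite{HRS}, for all the priors considered there, with the explicit
exponent $B=1/5$. It follows from the inequality above, a union bound and the
usual balance of bias and variance. The complete proof is in
Sections~\ref{pf:lemma} and~\ref{pf:sup} and uses no earlier result on posterior
distributions.

The remaining statements concern question (II) and are not needed for that
proof. Theorem~\ref{th:l2} recovers the $L^2$ theorem from the same inequality
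in higher dimension. In Section~\ref{sec:disc} we identify the best exponent $B$
and compare the argument with earlier ones. The general lower bound and the
sieve constructions of \cite{HRS} are separate results, which we neither use nor
reprove.

\section{A generic inequality}\label{sec:generic}

Let $Y=t+n^{-1/2}Z$, where $t\in\R^d$ and $Z$ is a standard Gaussian vector, and
write $\|\cdot\|$ for the Euclidean norm. A finite nonzero Borel measure $\mu$
on $\R^d$, which need not be normalised, gives the posterior
\begin{equation}\label{bayes}
\mu(A\mid Y)=\frac{\int_Ae^{-n\|x-Y\|^2/2}\,\mu(dx)}
{\int e^{-n\|x-Y\|^2/2}\,\mu(dx)}.
\end{equation}

\begin{lemma}\label{lem}
For every such $\mu$, every $t\in\R^d$ and every Borel set $A\subset\R^d$,
\begin{equation}\label{key}
E_t\,\mu(A\mid Y)\le
4^d\left(\frac{\int_Ae^{-n\|x-t\|^2/12}\,\mu(dx)}
{\int e^{-3n\|x-t\|^2}\,\mu(dx)}\right)^{2/3}.
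\end{equation}
\end{lemma}

See Section~\ref{pf:lemma} for the proof.

\begin{remark}
The numerator in \eqref{key} is small if $A$ is far from $t$, and also if $A$
has little prior mass. We use the first reason at coarse levels and the second
at fine levels.
\end{remark}

\section{Upper bounds in the white noise model}\label{sec:wn}

We work in the framework of \cite[Section 3]{HRS}. In an orthonormal wavelet
basis of $L^2([0,1])$, the observation $Y^n$ consists of
\begin{equation}\label{model}
Y_{j,k}=\theta_{j,k}+n^{-1/2}Z_{j,k},\qquad j\ge0,\ k\in I_j.
\end{equation}
The $Z_{j,k}$ are independent standard normal variables, and
$\kappa^{-1}2^j\le|I_j|\le\kappa2^j$ for a constant $\kappa\ge1$. The true
parameter $\theta_0=(\theta^0_{j,k})$ belongs to a H\"older ball
\[
\cH(\beta,L)=\bigl\{\theta:\ |\theta_{j,k}|\le L2^{-j(\beta+1/2)}
\text{ for all }j,k\bigr\},
\]
and the losses are
\[
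\ell_\infty(\theta,\theta')=\sum_{j\ge0}2^{j/2}
\max_{k\in I_j}|\theta_{j,k}-\theta'_{j,k}|,\qquad
\ell_2(\theta,\theta')^2=\sum_{j,k}(\theta_{j,k}-\theta'_{j,k})^2.
\]
For the usual compactly supported wavelets, $\ell_\infty$ dominates a constant
multiple of the sup-norm distance between the corresponding functions. Let
$J_n=\lfloor\log_2n\rfloor$. Both priors below set $\theta_{j,k}=0$ for $j>J_n$.

\subsection{Sup-norm loss: the spike and slab prior}

Fix $L_0>1$ and a bounded probability density $g$ on $\R$ with
$a:=\inf_{[-L_0,L_0]}g>0$. Under the spike and slab prior, the coefficients with
$j\le J_n$ are independent and $\theta_{j,k}$ has law
\begin{equation}\label{prior}
\mu_j(dx)=(1-w_{j,n})\,\delta_0(dx)+w_{j,n}\,g(x)\,dx,
\qquad n^{-K}\le w_{j,n}\le2^{-j(1+\tau)},
\end{equation}
for constants $K>0$ and $\tau$. Put
$\epsilon_n(\beta)=(\log n/n)^{\beta/(2\beta+1)}$.

\begin{theorem}\label{th:sup}
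In model \eqref{model}, let $\Pi$ be the prior \eqref{prior} with $\tau\ge1/2$.
Given $\beta_1>0$ and $0<L\le L_0-1$, there is a constant $M$ such that, for all
$n\ge2$ and all $\beta\ge\beta_1$,
\begin{equation}\label{main}
\sup_{\theta_0\in\cH(\beta,L)}E^n_{\theta_0}
\Pi\bigl(\ell_\infty(\theta,\theta_0)\ge M\epsilon_n(\beta)\mid Y^n\bigr)
\le n^{-1/5}.
\end{equation}
\end{theorem}

We prove Theorem~\ref{th:sup} in Section~\ref{pf:sup}.

\begin{remark}
This contains \cite[Theorem 3.1]{HRS}, where $\tau>1/2$, the smoothness ranges
over a compact interval $[\beta_1,\beta_2]$, and the exponent is an unspecified
$B>0$.
\end{remark}

\subsection{$L^2$ loss: the block spike and slab prior}

Write $d_j=|I_j|$ and $\theta_j=(\theta_{j,k})_{k\in I_j}$. Under the block
prior of \cite{HRS}, the vectors $\theta_j$, $j\le J_n$, are independent, with
laws proportional to
\begin{equation}\label{block}
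\tilde\mu_j(dx)=\delta_0(dx)+n^{d_j/2}e^{-cd_j}g_j(x)\,dx,\qquad x\in\R^{d_j}.
\end{equation}
Here $G>0$ and $c\ge4+G$ are constants. The probability density $g_j$ is at most
$e^{Gd_j}$ everywhere and at least $e^{-Gd_j}$ on $[-L_0,L_0]^{d_j}$.

\begin{theorem}\label{th:l2}
In model \eqref{model}, let $\Pi$ be the prior \eqref{block}. Given
$\beta_1>0$, $0<L\le L_0-1$ and $B>0$, there is a constant $M$ such that, for
all $n\ge2$ and all $\beta\ge\beta_1$,
\[
\sup_{\theta_0\in\cH(\beta,L)}E^n_{\theta_0}
\Pi\bigl(\ell_2(\theta,\theta_0)\ge Mn^{-\beta/(2\beta+1)}\mid Y^n\bigr)
\le\exp\bigl(-Bn^{1/(2\beta+1)}\bigr).
\]
\end{theorem}

This contains \cite[Theorem 3.2]{HRS} and is proved in Section~\ref{pf:l2}.

\section{Further results and discussion}\label{sec:disc}

\subsection{The best exponent}

The lower bound of \cite[Theorem 2.1]{HRS} shows that the decay in \eqref{main}
cannot be faster than polynomial, but it does not identify the exponent. The
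power $2/3$ in Lemma~\ref{lem} was chosen to keep the arithmetic simple. Letting
it approach one gives the exact answer. For $0<\beta_1\le\beta_2$, define
\[
B^*=\frac12+\min\Bigl(\tau,\frac{\tau}{2\beta_2+1}\Bigr).
\]

\begin{proposition}\label{prop}
Let $\Pi$ be the prior \eqref{prior} and let $0<L\le L_0-1$.
\begin{itemize}
\item[(i)] Suppose that $\tau>-1/2$ and $0<B<B^*$. Then there is a constant $M$
such that the left-hand side of \eqref{main} is at most $n^{-B}$ for all large
$n$, uniformly in $\beta\in[\beta_1,\beta_2]$.
\item[(ii)] Suppose that $w_{j,n}=2^{-j(1+\tau)}$. If $\tau>-1/2$, then for
every $M>0$,
\[
E^n_0\,\Pi\bigl(\ell_\infty(\theta,0)\ge M\epsilon_n(\beta_2)\mid Y^n\bigr)
\ge n^{-B^*-o(1)}.
\]
If $-1\le\tau\le-1/2$, then
$\liminf_nE^n_0\,\Pi(\ell_\infty(\theta,0)\ge1/2\mid Y^n)>0$.
\end{itemize}
\end{proposition}

The proof can be found in the Appendix.

\subsection{Comparison of the proof strategies}

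The proof in \cite[Section 6.3 and Appendix A.3]{HRS} sorts the true
coefficients by two thresholds of order $\sqrt{\log n/n}$. It introduces an
event on which all noise variables up to level $J_n$ obey a level-dependent
bound. On that event it proves three estimates: large coefficients are selected,
small ones are not, and selected ones are accurate. The thresholds, the noise
bound and the weights then have to be tuned to each other.

Here the noise is integrated out once, in Lemma~\ref{lem}, so there is no such
event and no tuning against it. One cut-off level replaces the two thresholds.
No estimate on the selection of large coefficients is needed, because at coarse
levels the atom at zero is treated like any other point. What remains is to
evaluate \eqref{key} for two subsets of the real line.

It is explained in \cite[Section 5.3]{HRS} that bounding the numerator and the
denominator of the full posterior separately leads to suboptimal sup-norm rates.
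Lemma~\ref{lem} also separates them, at a price exponential in the dimension.
For Theorem~\ref{th:sup}, however, we apply it with $d=1$, where the denominator
costs only a power of $n$. For Theorem~\ref{th:l2} we can afford to apply it to
all coarse levels at once.

\subsection{Relation to other works}

The priors and the two concentration theorems are due to Hoffmann, Rousseau and
Schmidt-Hieber \cite{HRS}. Their proof already bounds the denominator of Bayes'
formula from below by either its spike part or its slab part, and we keep this
idea. The closing bias and variance computation is standard in wavelet
thresholding \cite{DJKP}.

Ray \cite{Ray} obtains Bernstein--von Mises theorems for such priors, and Yoo,
Rivoirard and Rousseau \cite{YRR} carry the thresholding argument over to
regression. Ro\v{c}kov\'a and Rousseau \cite{RR} prove spatial adaptation and
allow considerably less sparse priors than \cite{HRS}. In view of their work, we
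claim no priority for the wider range of weights in Proposition~\ref{prop},
whose purpose is to show that the short argument gives up nothing in the
exponent. In the harder setting of density estimation, Naulet \cite{Nau} avoids
the thresholding description by means of a partition of the parameter space and
suitable tests.

Coordinatewise bounds on expected posterior quantities go back to Castillo and
Nickl \cite{CN} and Castillo \cite{Cas}. The latter derives sup-norm rates for
known smoothness from posterior Laplace transforms. Agapiou and Castillo
\cite{AC} obtain adaptive rates for heavy-tailed priors, up to logarithmic
factors.

Raising a bound on a probability to a fractional power before averaging is also
an old device. It appears in Gallager's proof of the coding theorem \cite{Gal}.
Belitser \cite{Bel} and Belitser and Nurushev \cite{BN} apply it to posterior
model probabilities in sequence models. Our contribution is to combine it with a
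two-sided quadratic bound on the likelihood, and to observe that the resulting
inequality, valid for any prior and any set, is all that the two theorems
require.

\section{Proofs}\label{sec:proofs}

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that does not depend on
$n$, $\beta$, $\theta_0$, $j$ or $k$. We abbreviate $E^n_{\theta_0}$ to $E$.

\subsection{Proof of Lemma~\ref{lem}}\label{pf:lemma}

Put $u=\sqrt n(x-t)$, so that $n\|x-Y\|^2=\|u-Z\|^2$. Then
\[
\tfrac16\|u\|^2-\tfrac15\|Z\|^2\ \le\ \|u-Z\|^2\ \le\ 6\|u\|^2+\tfrac65\|Z\|^2,
\]
since the two differences equal $\frac1{30}\|5u-6Z\|^2$ and $\frac15\|5u+Z\|^2$.
Insert the lower bound in the numerator of \eqref{bayes} and the upper bound in
the denominator. This gives $\mu(A\mid Y)\le\rho\,e^{7\|Z\|^2/10}$, where $\rho$
is the ratio of integrals in \eqref{key}. As $\mu(A\mid Y)\le1$,
\[
E_t\,\mu(A\mid Y)\le E_t\bigl[\mu(A\mid Y)^{2/3}\bigr]
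\le\rho^{2/3}\,E_t\,e^{7\|Z\|^2/15}=15^{d/2}\rho^{2/3}\le4^d\rho^{2/3}.
\]
This is \eqref{key}. \qed

\subsection{Proof of Theorem~\ref{th:sup}}\label{pf:sup}

Let $\lambda=\sqrt{\log n/n}$, and let $J$ be the least integer $J\ge1$ with
\begin{equation}\label{cut}
L2^{-J(\beta+1/2)}\le\lambda/4.
\end{equation}
We first take $n$ large. Then $J\le J_n$ for all $\beta\ge\beta_1$, because
$2^{J_n}>n/2$. The prior and the likelihood both factorise, so for $j\le J_n$
the posterior law of $\theta_{j,k}$ is $\mu_j(\cdot\mid Y_{j,k})$. We apply
Lemma~\ref{lem} to it, with $d=1$ and $t=\theta^0_{j,k}$.

\medskip\noindent\emph{Coarse levels: keep the slab.}
Let $j<J$ and $A=\{x:|x-t|>D\lambda\}$, with $D>0$. The numerator in \eqref{key}
is at most $n^{-D^2/12}$. The interval $[t-n^{-1/2},t+n^{-1/2}]$ lies in
$[-L_0,L_0]$, so its prior mass is at least $2an^{-K-1/2}$. Hence
\begin{equation}\label{coarse}
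E\,\Pi\bigl(|\theta_{j,k}-\theta^0_{j,k}|>D\lambda\mid Y^n\bigr)
\le4\left(\frac{n^{-D^2/12}}{2ae^{-3}\,n^{-K-1/2}}\right)^{2/3}.
\end{equation}
With $D^2=12(K+3)$, this is $\lesssim n^{-5/3}$.

\medskip\noindent\emph{Fine levels: keep the spike.}
Let $J\le j\le J_n$ and $A=\R\setminus\{0\}$. Now $|t|\le\lambda/4$ and
$w_{j,n}\le2^{-3j/2}\le1/2$. The numerator in \eqref{key} is at most
$w_{j,n}\|g\|_\infty\sqrt{12\pi/n}$, and the atom contributes
$(1-w_{j,n})e^{-3nt^2}\ge\frac12n^{-3/16}$ to the denominator. Hence
\begin{equation}\label{fine}
E\,\Pi(\theta_{j,k}\ne0\mid Y^n)
\lesssim\bigl(2^{-3j/2}\,n^{-1/2+3/16}\bigr)^{2/3}=2^{-j}n^{-5/24}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Let $T$ be the set of $\theta$ such that
$|\theta_{j,k}-\theta^0_{j,k}|\le D\lambda$ whenever $j<J$, and $\theta_{j,k}=0$
whenever $j\ge J$. Levels above $J_n$ vanish under the prior, and
$|I_j|\le\kappa2^j$. Summing \eqref{coarse} and \eqref{fine} therefore gives
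\[
E\,\Pi(T^c\mid Y^n)\lesssim n^{-2/3}+n^{-5/24}\log n=o(n^{-1/5}).
\]
For $\theta\in T$, by \eqref{cut} and $\beta\ge\beta_1$,
\[
\ell_\infty(\theta,\theta_0)\le D\lambda\sum_{j<J}2^{j/2}
+L\sum_{j\ge J}2^{-j\beta}\lesssim\lambda2^{J/2}.
\]
The minimality of $J$ gives $2^{(J-1)(\beta+1/2)}\le(1+4L)/\lambda$. This
includes the case $J=1$, since $\lambda\le1$. Thus
$\lambda2^{J/2}\lesssim\lambda^{2\beta/(2\beta+1)}=\epsilon_n(\beta)$, which
proves \eqref{main} for all $n\ge n_0$, with $n_0$ and $M$ independent of
$\beta$.

For $2\le n<n_0$, note that \eqref{coarse} holds at every level $j\le J_n$, and
take $D$ so large that these bounds sum to at most $n^{-1/5}$. Outside the
corresponding events, $\ell_\infty(\theta,\theta_0)$ is bounded by a constant.
As $\epsilon_n(\beta)\ge\lambda$ is bounded below for these $n$, it suffices to
enlarge $M$. \qed

\subsection{Proof of Theorem~\ref{th:l2}}\label{pf:l2}

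Put $N=n^{1/(2\beta+1)}\in[1,n]$ and $R=\max\{60L^2,30\kappa(B+2)\}$. Define $J$
by $RN\le2^J<2RN$. The posterior now factorises over levels.

\medskip\noindent\emph{Coarse levels: keep the slab.}
Apply Lemma~\ref{lem} jointly to the levels $j\le\min(J-1,J_n)$. Thus $\mu$ is
the product of the corresponding $\tilde\mu_j$, the vector $t$ collects the true
coefficients, and $d\le2\kappa RN$. Let $A=\{x:n\|x-t\|^2>24DN\}$. Since
$c-G\ge4$, the numerator in \eqref{key} is at most
\[
e^{-DN}\int e^{-n\|x-t\|^2/24}\mu(dx)
\le e^{-DN}\prod_j\bigl(1+(24\pi e^{-8})^{d_j/2}\bigr)\le2^de^{-DN}.
\]
The cube $t+[-n^{-1/2},n^{-1/2}]^d$ lies in $[-L_0,L_0]^d$ and contributes at
least $2^de^{-(3+c+G)d}$ to the denominator. For a large enough constant $D$, we
obtain
\[
E_t\,\mu(A\mid Y)\le4^d\exp\bigl(\tfrac23[(3+c+G)d-DN]\bigr)\le\tfrac12e^{-BN}.
\]

\medskip\noindent\emph{Fine levels: keep the spike.}
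For $J\le j\le J_n$, apply Lemma~\ref{lem} with $\mu=\tilde\mu_j$,
$t=\theta^0_j$ and $A=\R^{d_j}\setminus\{0\}$. The numerator is at most
$(12\pi e^{-8})^{d_j/2}$. Moreover,
$n\|t\|^2\le L^2d_j(N/2^j)^{2\beta+1}\le d_j/60$, so the atom contributes at
least $e^{-d_j/20}$ to the denominator. Since $768\pi e^{-8}<0.81<e^{-1/5}$,
\[
E\,\Pi(\theta_j\ne0\mid Y^n)\le(768\pi e^{-8})^{d_j/3}e^{d_j/30}\le e^{-d_j/30}.
\]
As $d_j/30\ge2^{j-J}(B+2)N$, these bounds sum to at most
$2e^{-(B+2)N}\le\frac12e^{-BN}$.

\medskip\noindent\emph{Conclusion.}
Every level that is not coarse satisfies $2^j\ge N$. Outside a set of expected
posterior mass at most $e^{-BN}$, we therefore have
\[
\ell_2(\theta,\theta_0)^2\le\frac{24DN}{n}
+\kappa L^2\sum_{j:\,2^j\ge N}2^{-2j\beta}\lesssim n^{-2\beta/(2\beta+1)}.
\]
The theorem follows. \qed

\appendix
\section{Appendix: Proof of Proposition~\ref{prop}}

\emph{Proof of} (i). For $q>1$ and real $u,Z$,
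\[
\frac{u^2}{q}-\frac{Z^2}{q-1}\le(u-Z)^2\le qu^2+\frac{qZ^2}{q-1},
\]
the differences being $((q-1)u-qZ)^2/(q(q-1))$ and $((q-1)u+Z)^2/(q-1)$. For
$0<s<(q-1)/(q+1)$, the variable $\exp\{s(q+1)Z^2/(2(q-1))\}$ has a finite mean
$C_{s,q}$ when $Z$ is standard normal. The argument of Section~\ref{pf:lemma}
then gives, for $d=1$,
\begin{equation}\label{keyq}
E_t\,\mu(A\mid Y)\le C_{s,q}
\left(\frac{\int_Ae^{-n(x-t)^2/(2q)}\mu(dx)}
{\int e^{-qn(x-t)^2/2}\mu(dx)}\right)^{s}.
\end{equation}
Choose $s<1$ close to one, then an admissible $q$, and then $\gamma\in(0,L]$
small, so that
\[
\eta:=(1-s)(3/2+\tau)+q\gamma^2/2<B^*-B.
\]
Define $J$ by \eqref{cut} with $\gamma\lambda$ in place of $\lambda/4$. Then
$2^J\ge(n/\log n)^{1/(2\beta_2+1)}$.

For $J\le j\le J_n$, we have $1-w_{j,n}\ge1-2^{-1/2}$ and
$v_j:=2^{-j(1+\tau)}n^{-1/2}\ge n^{-3/2-\tau}$. Keeping the spike in
\eqref{keyq} gives, for $n\ge3$,
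\[
\sum_{k\in I_j}E\,\Pi(\theta_{j,k}\ne0\mid Y^n)
\lesssim2^j\bigl(v_jn^{q\gamma^2/2}\bigr)^s
\le2^{-j\tau}n^{-1/2+\eta}\le n^{-B^*+\eta}(\log n)^{|\tau|}.
\]
The last step uses the lower bound on $2^J$ if $\tau\ge0$, and $2^j\le n$ if
$\tau<0$. The fine levels thus contribute $o(n^{-B})$ to $E\,\Pi(T^c\mid Y^n)$.
So do the coarse levels, by \eqref{coarse} with $D$ large. The bound
$\ell_\infty(\theta,\theta_0)\lesssim\epsilon_n(\beta)$ on $T$ holds as in
Section~\ref{pf:sup}, with $L/\gamma$ in place of $4L$.

\medskip\noindent\emph{Proof of} (ii). Let $\theta_0=0$, $n\ge4$ and $j\le J_n$.
The event $|Y_{j,k}|\le n^{-1/2}$ has probability greater than $1/2$. On it,
restrict the numerator of \eqref{bayes} to $[n^{-1/2},2n^{-1/2}]$ and bound the
denominator by one. This yields
\[
\Pi(\theta_{j,k}\ge n^{-1/2}\mid Y^n)\ge ae^{-9/2}w_{j,n}n^{-1/2}.
\]
The posterior is a product and the $Y_{j,k}$ are independent. Hence, with
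$b=ae^{-9/2}/(2\kappa)$,
\[
E^n_0\,\Pi\bigl(\ell_\infty(\theta,0)\ge2^{j/2}n^{-1/2}\mid Y^n\bigr)
\ge1-\exp\bigl(-b\,2^{-j\tau}n^{-1/2}\bigr).
\]
If $\tau\le0$, take $j=J_n$. Then $2^{j/2}n^{-1/2}>1/2$, and
$2^{-j\tau}n^{-1/2}$ is of order $n^{-1/2-\tau}$. This proves both assertions in
this range. If $\tau>0$, take the least $j$ with
$2^j\ge M^2n\,\epsilon_n(\beta_2)^2$. Then $2^j=n^{1/(2\beta_2+1)+o(1)}$, so
$j\le J_n$ for large $n$ and $2^{-j\tau}n^{-1/2}=n^{-B^*-o(1)}$. \qed

\end{document}
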